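\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Compress}{\textnormal{\textsc{Compress}}}

\title{Near Input Sparsity Time Kernel Embeddings\\ via the Schur Product Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Woodruff and Zandieh (2020) that the degree-$q$ polynomial kernel can be spectrally approximated in near input sparsity time, with target dimension linear in the statistical dimension. Earlier proofs use tensor sketches to sample from an implicit matrix with $d^q$ rows. We show that ordinary ridge leverage score sampling, applied to $2q$ explicitly stored matrices, is enough. The reduction rests on one consequence of the Schur product theorem. It also covers the Gaussian kernel, and it improves both the target dimension and the input sparsity term of the original result.
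\end{abstract}

\section{Introduction}
The kernel matrix of $n$ data points has $n^2$ entries, so on large datasets one works with a low-rank surrogate. \citet{wz20} showed that for the polynomial and Gaussian kernels, a surrogate with spectral guarantees can be found in time close to that needed to read the data. In this paper we derive their result from the classical case of the linear kernel, which we also prove.

\subsection{Problem Definition}
Let $X\in\RR^{d\times n}$ have columns $x_1,\dots,x_n$ and $\nnz(X)$ nonzero entries, and let $K\in\RR^{n\times n}$ be the kernel matrix of these points. Fix $\lambda>0$ and $0<\epsilon<1$. For $Z\in\RR^{s\times n}$, we call $Z^\top Z$ an \emph{$(\epsilon,\lambda)$-spectral approximation} to $K$ if
\begin{equation}\label{eq:goal}
\frac{K+\lambda I}{1+\epsilon}\preceq Z^\top Z+\lambda I\preceq\frac{K+\lambda I}{1-\epsilon}.
\end{equation}
The benchmark for $s$ is the \emph{statistical dimension} $s_\lambda=\tr\left(K(K+\lambda I)^{-1}\right)$. Woodruff and Zandieh posed and solved the following problem for the two kernels above.

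\medskip
\noindent{\bf P:} \emph{Find $Z$ satisfying \eqref{eq:goal} with $s=O(\epsilon^{-2}s_\lambda\log n)$, in time nearly linear in $n$ and $\nnz(X)$, where the factor multiplying $\nnz(X)$ involves neither $s_\lambda$ nor $\epsilon$.}

\subsection{Our Results}
Our main contribution is a simpler proof of the following theorem.

\begin{theorem}\label{thm:poly}
Let $q$ be a positive integer, let $K_{ij}=\langle x_i,x_j\rangle^q$, and suppose that $\frac{\tr K}{\epsilon\lambda}\le\poly(n)$. There is an algorithm that, with high probability, outputs a matrix $Z$ with at most $16s_\lambda/\epsilon$ rows satisfying \eqref{eq:goal} in time
\[
O\left(\poly(\epsilon^{-1},q,\log n)\cdot s_\lambda^2n+q\log^3(nq)\cdot\nnz(X)\right).
\]
\end{theorem}

The same algorithm handles the Gaussian kernel.

\begin{theorem}\label{thm:gauss}
Let $K_{ij}=e^{-\|x_i-x_j\|_2^2/2}$, let $r\ge1$ be an upper bound on all $\|x_i\|_2^2$, and suppose that $\epsilon,\lambda\ge1/\poly(n)$. There is an algorithm that, with high probability, outputs a matrix $Z$ with at most $16s_\lambda/\epsilon$ rows satisfying \eqref{eq:goal} in time
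\[
O\left(\poly(\epsilon^{-1},r,\log n)\cdot s_\lambda^2n+(r+\log n)\log^3(nr)\cdot\nnz(X)\right).
\]
\end{theorem}

These imply Theorems 1 and 2 of \citet{wz20}, which have $O(\epsilon^{-2}s_\lambda\log n)$ rows and multiply $\nnz(X)$ by $q^{5/2}\log^4n$ and $r^{5/2}\log^4n$, respectively. Their algorithm is given a constant-factor overestimate of $s_\lambda$, which ours does not need. With such an estimate, our time bounds can be made worst-case by stopping when they are exceeded.

\subsection{Prior Work}
For a matrix that is stored explicitly, spectral approximation by row sampling is well understood. Leverage scores can be estimated with a random projection \citep{ss11}, and the coarse approximation needed to do so can be obtained by repeatedly halving a regularizer \citep{mp12,klmms14}. Ridge leverage scores make the sample size proportional to $s_\lambda$ \citep{am15,cmm17}. Our Algorithm~\ref{alg:compress} is this known method. The Nystr\"om algorithm of \citet{mm17} applies to every kernel, but pays a factor $s_\lambda$ on $\nnz(X)$.

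\citet{wz20} run the halving recursion on the $d^q\times n$ feature matrix of the polynomial kernel. Most of their proof concerns a sampler for this implicit matrix. It draws the $q$ indices of a row one at a time from estimated conditional distributions, using two families of Gaussian projections, a random partition of the coordinates, and the high-probability tensor sketch of \citet{ahle20}. Later, \citet{wz22} lowered the input sparsity term to $O(q\log q\log^4n\cdot\nnz(X))$, and removed its factor $q$ for dense data at the cost of an extra term. That proof also combines an implicit sampler with a tensor sketch. The exact sampler of \citet{bharadwaj23} needs no sketch, but its cost is at least quadratic in $n$.

Two ideas that we use come from oblivious sketching. \citet{ahle20} compress a tensor product two factors at a time, so that errors add over $O(q)$ steps. \citet{swyz21} show, one factor at a time, that an unregularized subspace embedding of $X$ yields one for its tensor powers. Lemma~\ref{lem:schur}(a) is a regularized form of that step. For deterministic matrices, Lemma~\ref{lem:schur}(b) follows from the majorization theorem of \citet{bs85}, and we prove it by the standard block matrix argument for Choi's inequality \citep[see][]{bhatia07}. To our knowledge, the reduction built from these ingredients is new.

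\subsection{Our Techniques}
The runtime in Theorem~\ref{thm:poly} allows roughly $s_\lambda^2n$ operations. This is enough to \emph{write down} the tensor product of two matrices that have $n$ columns and roughly $s_\lambda$ rows each. We therefore raise the degree by one at a time: compress $X$, tensor it explicitly with the current approximation, and compress the result.

Tensoring multiplies Gram matrices entrywise, which in general can amplify the additive error allowed by \eqref{eq:goal}. We prevent this by moving all column norms onto the factor being compressed. The other factor then has a Gram matrix $C$ with unit diagonal, so entrywise multiplication by $C$ preserves the semidefinite order and fixes $\lambda I$. It follows that errors do not grow, and that the factor has statistical dimension no larger than the product.

We need neither a tensor sketch nor an implicit sampler. Beyond basic linear algebra and probability, we cite only the Schur product theorem and the standard tail bounds in Appendix~\ref{app:conc}.

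\section{Preliminaries}
We assume $n\ge2$. ``With high probability'' means with probability at least $1-n^{-c}$, for any constant $c\ge1$ fixed in advance. Sparse matrices are stored as lists of their nonzero entries. We count arithmetic operations, charging the usual $O(m^2n)$ for a thin SVD of an $m\times n$ matrix.

We write $A\circ B$ for the entrywise product and $A^{\circ j}$ for the entrywise power, with $A^{\circ0}=\mathbf 1\mathbf 1^\top$. The \emph{Schur product theorem} states that $A,B\succeq0$ implies $A\circ B\succeq0$. A \emph{correlation matrix} is a positive semidefinite matrix with unit diagonal.

For matrices $Y,Z$ with $n$ columns, $Y\oplus Z$ stacks $Y$ above $Z$. The matrix $Y\otimes Z$ has one row $Y_{i,\star}\circ Z_{j,\star}$ for each pair of rows $Y_{i,\star}$ and $Z_{j,\star}$, so
\[
(Y\otimes Z)^\top(Y\otimes Z)=(Y^\top Y)\circ(Z^\top Z).
\]
We obtain $\widehat Z$ from $Z$ by scaling each column to unit length, replacing any zero column by $\mathbf e_1$. Then $\widehat Z^\top\widehat Z$ is a correlation matrix, and $Z=\widehat ZD$, where $D$ is the diagonal matrix of column norms of $Z$.

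For $A\succeq0$, let $s_\lambda(A)=\tr\left(A(A+\lambda I)^{-1}\right)=n-\lambda\tr(A+\lambda I)^{-1}$, which is monotone in $A$. For $A,B\succeq0$, write
\[
A\approx_\eta B\quad\text{if}\quad e^{-\eta}(B+\lambda I)\preceq A+\lambda I\preceq e^{\eta}(B+\lambda I).
\]
Errors add along a chain of such relations, and adding the same positive semidefinite matrix to both sides preserves them. Moreover, $Z^\top Z\approx_{\epsilon/2}K$ implies \eqref{eq:goal}.

\section{Algorithm and Analysis}
Our only randomized primitive is Algorithm~\ref{alg:compress}, which samples the rows of an explicitly stored matrix.

\begin{algorithm}[ht]
\caption{\Compress}\label{alg:compress}
{\bf input}: matrix $\Phi$ with $n$ columns, parameters $\lambda,\eta,\ell$\\
{\bf output}: matrix $B$ consisting of rescaled rows of $\Phi$
\begin{algorithmic}[1]
\STATE $k\gets c_0\ell$ for a large integer constant $c_0$; \ $B\gets$ the matrix with no rows
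\FOR{$\nu=2^\ell\lambda,\ 2^{\ell-1}\lambda,\ \dots,\ \lambda$}
\STATE $W\gets(B^\top B+2\nu I)^{-1/2}H$, where $H\in\RR^{n\times k}$ has fresh i.i.d.\ standard normal entries
\STATE $p_i\gets\min\{1,\ \eta^{-2}\|\Phi_{i,\star}W\|_2^2\}$ for every nonzero row $i$ of $\Phi$
\STATE Form a new $B$ by including each row $\Phi_{i,\star}/\sqrt{p_i}$ independently with probability $p_i$
\ENDFOR
\STATE {\bf return} $B$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:compress}
Let $0<\eta\le1/2$ and let $\ell\ge\log_2n$ be an integer. The output of Algorithm~\ref{alg:compress} satisfies $\EE[B^\top B]=\Phi^\top\Phi$. If $\|\Phi\|_F^2\le2^\ell\eta\lambda$, then with probability at least $1-2^{-\ell}$ the call \emph{succeeds}, meaning that $B^\top B\approx_\eta\Phi^\top\Phi$, that $B$ has at most $m=8c_0\ell\eta^{-2}\left(1+s_\lambda(\Phi^\top\Phi)\right)$ rows, and that the runtime is $O(\ell^2\nnz(\Phi)+\ell m^2n)$.
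\end{lemma}

The proof is standard and is given in Appendix~\ref{app:compress}.

\subsection{Repeated Compression for the Polynomial Kernel}
The next lemma is what allows us to compress a product one factor at a time.

\begin{lemma}\label{lem:schur}
Let $A,B,R\succeq0$ and let $C$ be a correlation matrix.
\begin{enumerate}
\item[(a)] If $A\approx_\eta B$, then $A\circ C\approx_\eta B\circ C$.
\item[(b)] If $A$ and $C$ are random, possibly dependent, and $\EE[A\circ C]\preceq R$, then $\EE[\tr A]\le\tr R$ and $\EE[s_\lambda(A)]\le s_\lambda(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Schur product theorem, the linear map $M\mapsto M\circ C$ preserves the semidefinite order. It also fixes $I$ and preserves traces. This gives (a) and the trace bound in (b).

For the remaining bound, let $P=A+\lambda I$. Both factors on the left below are positive semidefinite, so
\[
\begin{bmatrix}P&I\\I&P^{-1}\end{bmatrix}\circ\begin{bmatrix}C&C\\C&C\end{bmatrix}
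=\begin{bmatrix}A\circ C+\lambda I&I\\I&P^{-1}\circ C\end{bmatrix}\succeq0 .
\]
Take expectations and increase the upper left block to $R+\lambda I$. The Schur complement of that block gives $\EE[P^{-1}\circ C]\succeq(R+\lambda I)^{-1}$. Taking traces, $\EE[\tr(A+\lambda I)^{-1}]\ge\tr(R+\lambda I)^{-1}$, which is the claim.
\end{proof}

Let $G=\widehat X^\top\widehat X$. To treat both kernels at once, we take vectors $v_0,\dots,v_q\in\RR^n$ and define
\begin{equation}\label{eq:horner}
R_0=v_0v_0^\top,\qquad R_t=R_{t-1}\circ G+v_tv_t^\top,\qquad R=R_q=\sum_{j=0}^q(v_{q-j}v_{q-j}^\top)\circ G^{\circ j}.
\end{equation}
The polynomial kernel is the case $v_0=(\|x_i\|_2^q)_{i=1}^n$ and $v_1=\dots=v_q=0$. Note that $\tr R=\sum_t\|v_t\|_2^2$.

\begin{algorithm}[ht]
\caption{\textsc{Tensor and Compress}}\label{alg:main}
{\bf input}: $X\in\RR^{d\times n}$, vectors $v_0,\dots,v_q\in\RR^n$, parameters $\epsilon$, $\lambda$ and $0<\delta\le\frac1{2n}$\\
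{\bf output}: matrix whose Gram matrix approximates $R$
\begin{algorithmic}[1]
\STATE $\eta\gets\frac{\epsilon}{16q}$ and $\ell\gets\left\lceil\log_2\left(\frac{2q}{\delta}\left(1+\frac{\tr R}{\eta\lambda}\right)\right)\right\rceil$, used in every call to \Compress
\STATE $Z\gets v_0^\top$
\FOR{$t=1$ to $q$}
\STATE Factor $Z=\widehat ZD$
\STATE $Y\gets\Compress(\widehat XD)$\label{line:first}
\STATE $Z\gets\Compress(Y\otimes\widehat Z)\oplus v_t^\top$\label{line:second}
\ENDFOR
\STATE Compute a thin SVD $Z=U\Sigma V^\top$ and {\bf return} the rows $i$ of $\Sigma V^\top$ with $\Sigma_{ii}^2+\lambda>e^{\epsilon/4}\lambda$\label{line:svd}
\end{algorithmic}
\end{algorithm}

\paragraph{Overview of Algorithm~\ref{alg:main}:} After iteration $t$, the matrix $Z^\top Z$ approximates $R_t$. Line~\ref{line:first} moves the column norms of $Z$ onto the data and compresses the data. Line~\ref{line:second} forms the tensor product in full and compresses it. Line~\ref{line:svd} discards directions that are negligible compared with $\lambda$.

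\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} has the following properties.
\begin{enumerate}
\item[(a)] With probability at least $1-\delta$, its output $Z$ has at most $16s_\lambda(R)/\epsilon$ rows and $Z^\top Z\approx_{3\epsilon/8}R$.
\item[(b)] With probability at least $1/2$, it runs in time $O\left(q^7\ell^4\epsilon^{-4}(1+s_\lambda(R))^2n+q\ell^2\nnz(X)\right)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_t$ be the value of $Z^\top Z$ after iteration $t$, so that $Q_0=R_0$. Within iteration $t$, let $C=\widehat Z^\top\widehat Z$. The inputs to the two calls have Gram matrices
\[
A=DGD\qquad\text{and}\qquad A'=(Y^\top Y)\circ C .
\]
Since $D$ is diagonal,
\begin{equation}\label{eq:swap}
A\circ C=(DCD)\circ G=Q_{t-1}\circ G .
\end{equation}

\paragraph{The calls succeed:} \Compress{} is unbiased. Hence $A'$ has mean $A\circ C$ given everything before line~\ref{line:first}, and $Q_t$ has mean $A'+v_tv_t^\top$ given everything before line~\ref{line:second}. By \eqref{eq:swap} and induction, $\EE[Q_t]=R_t$ and
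\[
\EE[A']=\EE[A\circ C]=R_{t-1}\circ G\preceq R_t .
\]
Lemma~\ref{lem:schur}(b) for the deterministic pair $(R_{t-1},G)$ shows that $\tr R_t$ and $s_\lambda(R_t)$ are nondecreasing in $t$. Applying it to the pairs $(A,C)$ and $(A',\mathbf 1\mathbf 1^\top)$ then shows that the input $\Phi$ of each of the $2q$ calls satisfies
\begin{equation}\label{eq:inputs}
\EE\|\Phi\|_F^2\le\tr R\qquad\text{and}\qquad\EE[s_\lambda(\Phi^\top\Phi)]\le s_\lambda(R).
\end{equation}
By Markov's inequality and Lemma~\ref{lem:compress}, each call fails with probability at most $2^{-\ell}\frac{\tr R}{\eta\lambda}+2^{-\ell}\le\frac{\delta}{2q}$. So all calls succeed with probability at least $1-\delta$.

\paragraph{Accuracy:} Suppose that all calls succeed. We show by induction that $Q_t\approx_{2t\eta}R_t$. Since $Y^\top Y\approx_\eta A$, two uses of Lemma~\ref{lem:schur}(a) give
\[
A'\ \approx_\eta\ A\circ C\ =\ Q_{t-1}\circ G\ \approx_{2(t-1)\eta}\ R_{t-1}\circ G .
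\]
The second call contributes another $\eta$, and adding $v_tv_t^\top$ to both sides completes the step. Thus $Q_q\approx_{\epsilon/8}R$.

Line~\ref{line:svd} keeps the eigenvectors of $Q_q+\lambda I$ and changes each eigenvalue by a factor of at most $e^{\epsilon/4}$, so the total error is $3\epsilon/8$. If the $i$-th largest singular value is retained, then by the Courant--Fischer theorem the $i$-th largest eigenvalue $\lambda_i$ of $R$ satisfies $\lambda_i+\lambda>e^{\epsilon/8}\lambda$. It therefore contributes $\frac{\lambda_i}{\lambda_i+\lambda}>1-e^{-\epsilon/8}\ge\frac{\epsilon}{16}$ to $s_\lambda(R)$. This proves (a).

\paragraph{Runtime:} By \eqref{eq:inputs} and Markov's inequality, with probability at least $3/4-\delta\ge1/2$ all calls succeed and the statistical dimensions of their inputs sum to at most $8qs_\lambda(R)$. Then Lemma~\ref{lem:compress} bounds every call with $m=O(q^3\ell\epsilon^{-2}(1+s_\lambda(R)))$. The matrix $Y\otimes\widehat Z$ has at most $m(m+1)n$ entries, and $\nnz(\widehat XD)\le\nnz(X)+n$. So each iteration costs $O(\ell^2(m^2n+\nnz(X)))$, and line~\ref{line:svd} costs $O(m^2n)$. This proves (b).
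\end{proof}

Theorem~\ref{thm:poly} follows by running $O(\log n)$ copies and taking the first to finish. The details are in Appendix~\ref{app:poly}.

\subsection{Repeated Compression for the Gaussian Kernel}
Like \citet{ahle20} and \citet{wz20}, we truncate the Taylor series of the kernel. The truncation already has the form \eqref{eq:horner}, so no second algorithm is needed.

\begin{claim}\label{claim:gauss}
Let $K$ and $r$ be as in Theorem~\ref{thm:gauss}. Define $w_j\in\RR^n$ by $(w_j)_i=e^{-\|x_i\|_2^2/2}\|x_i\|_2^j/\sqrt{j!}$, with $0^0=1$, and let $R$ be given by \eqref{eq:horner} with $v_t=w_{q-t}$. Then $0\preceq K-R\preceq ne^r2^{-q}I$.
\end{claim}
\begin{proof}
Expanding $e^{\langle x,y\rangle}$ gives $K-R=\sum_{j>q}(w_jw_j^\top)\circ G^{\circ j}\succeq0$. With $\rho=\|x_i\|_2^2$, the $i$-th diagonal entry of this matrix is
\[
e^{-\rho}\sum_{j>q}\frac{\rho^j}{j!}\le2^{-q}e^{-\rho}\sum_{j\ge0}\frac{(2\rho)^j}{j!}\le2^{-q}e^r .
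\]
Its operator norm is at most its trace, which proves the claim.
\end{proof}

Theorem~\ref{thm:gauss} is deduced in Appendix~\ref{app:gauss}.

\subsection{Generalization to Dot-Product Kernels}
Lemma~\ref{lem:main} applies to every kernel $g(x)g(y)\sum_{j=0}^qa_j\langle x,y\rangle^j$ with $a_j\ge0$, by taking $(v_{q-j})_i=\sqrt{a_j}\,g(x_i)\|x_i\|_2^j$. Its proof also never uses that $G$ is the same in every iteration. It therefore covers the products $X^{(1)}\otimes\dots\otimes X^{(q)}$ of distinct datasets studied by \citet{wz22}. In that case $v_0$ holds the products of the column norms, and $\sum_t\nnz(X^{(t)})$ replaces $q\cdot\nnz(X)$ in the runtime.

\appendix

\section{Concentration Inequalities}\label{app:conc}
We use the following case of the matrix Bernstein inequality \citep[Theorem 1.4]{tropp12}, where $\|\cdot\|$ denotes the operator norm.

\begin{lemma}\label{lem:bernstein}
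Let $\Delta_i$ be finitely many independent, mean-zero, symmetric $n\times n$ random matrices with $\|\Delta_i\|\le\rho$ and $\sum_i\EE[\Delta_i^2]\preceq\rho I$. For $0<a\le1$,
\[
\Pr\Big[\Big\|\sum_i\Delta_i\Big\|\ge a\Big]\le2n\,e^{-a^2/(3\rho)}.
\]
\end{lemma}

If $k\chi$ is chi-squared with $k$ degrees of freedom, then $\Pr[\chi<1/2]\le e^{-k/16}$ \citep[Lemma 1]{lm00}, and its moment generating function gives $\EE[e^{k\chi/4}]=2^{k/2}$.

\section{Proof of Lemma~\ref{lem:compress}}\label{app:compress}
Assume $\Phi\ne0$, as the lemma is trivial otherwise. Every nonzero row has $p_i>0$ almost surely, so the output is unbiased.

Let $A=\Phi^\top\Phi$ and $\mu=s_\lambda(A)$, and suppose that $\tr A\le2^\ell\eta\lambda$. Then $\mu\le\tr A/\lambda\le2^\ell\eta$. Call round $\nu$ \emph{good} if the new $B$ has at most $m$ rows and
\[
e^{-\eta}(A+\nu I)\preceq B^\top B+\nu I\preceq e^\eta(A+\nu I).
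\]
Fix a round and condition on a history in which all earlier rounds were good. The matrix $M=B^\top B+2\nu I$ formed from the old $B$ satisfies
\[
\tfrac12(A+\nu I)\preceq M\preceq4(A+\nu I).
\]
In the first round this holds because $A\preceq\nu I$. In later rounds it holds because round $2\nu$ was good and $e^\eta\le2$.

For each nonzero row, put $u_i=(A+\nu I)^{-1/2}\Phi_{i,\star}^\top$ and $\tau_i=\|u_i\|_2^2$. Then $\sum_iu_iu_i^\top\preceq I$ and $\sum_i\tau_i=s_\nu(A)\le\mu$. We have $\|\Phi_{i,\star}W\|_2^2=k\chi_i\cdot\Phi_{i,\star}M^{-1}\Phi_{i,\star}^\top$, where $k\chi_i$ is chi-squared with $k$ degrees of freedom. With $L=k/\eta^2$, it follows that
\[
\min\{1,L\chi_i\tau_i/4\}\le p_i\le2L\chi_i\tau_i .
\]
Let $\xi_i$ be the indicator that row $i$ is included.

\paragraph{Accuracy:} The new $B$ satisfies
\[
(A+\nu I)^{-1/2}(B^\top B-A)(A+\nu I)^{-1/2}=\sum_i\Delta_i,\qquad\Delta_i=(\xi_i/p_i-1)\,u_iu_i^\top ,
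\]
so it suffices to show that $\|\sum_i\Delta_i\|\le\eta/2$. Given $H$, the $\Delta_i$ are independent with mean zero. We split them according to $\chi_i$, which avoids a union bound over the rows.

If $\chi_i\ge1/2$, then either $p_i=1$ and $\Delta_i=0$, or $\tau_i/p_i\le8/L$. In both cases $\|\Delta_i\|\le8/L$ and $\EE[\Delta_i^2\mid H]\preceq(8/L)u_iu_i^\top$. By Lemma~\ref{lem:bernstein}, the sum of these terms has norm above $\eta/4$ with probability at most $2ne^{-k/384}$.

Since $\EE[\|\Delta_i\|\mid H]\le2\tau_i$, the sum of the terms with $\chi_i<1/2$ has expected norm at most $2\mu e^{-k/16}$. By Markov's inequality, its norm exceeds $\eta/4$ with probability at most $8\cdot2^\ell e^{-k/16}$.

\paragraph{Number of rows:} Let $\bar\chi=\sum_i\tau_i\chi_i/\sum_i\tau_i$. By convexity $\EE[e^{k\bar\chi/4}]\le2^{k/2}$, so $\Pr[\bar\chi>2]\le(2/e)^{k/2}$. If $\bar\chi\le2$, then $\sum_ip_i\le4L\mu$ and $\EE[e^{\sum_i\xi_i}\mid H]\le e^{2\sum_ip_i}\le e^{8L\mu}$. In that case more than $m=8L(1+\mu)$ rows are included with probability at most $e^{-8L}\le e^{-8k}$.

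Since $n\le2^\ell$ and $k=c_0\ell$, the four failure probabilities sum to at most $2^{-\ell}/(\ell+1)$ when $c_0$ is large enough. Hence all $\ell+1$ rounds are good with probability at least $1-2^{-\ell}$. The last round then gives $B^\top B\approx_\eta A$.

\paragraph{Runtime:} Suppose that all rounds are good. A thin SVD of $B$ costs $O(m^2n)$. It diagonalizes $M$ on the row space of $B$, and $M$ acts as $2\nu I$ on the orthogonal complement. So $W$ costs a further $O(mnk)=O(m^2n)$. Computing $\Phi W$ and sampling cost $O(k\nnz(\Phi))$. Summing over the $\ell+1$ rounds gives the stated bound.\qed

\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}
If $\tr K\le\epsilon\lambda$, the matrix with no rows satisfies \eqref{eq:goal}, and we return it. Otherwise $s_\lambda\ge\frac{\tr K}{\tr K+\lambda}\ge\frac\epsilon2$, so $1+s_\lambda\le3s_\lambda/\epsilon$.

Take $v_0=(\|x_i\|_2^q)_{i=1}^n$ and $v_1=\dots=v_q=0$, so that $R=K$. Let $N=\lceil\log_2(2n^c)\rceil$ and $\delta=1/(2Nn^c)$. Run $N$ independent copies of Algorithm~\ref{alg:main}, advancing them in turn by one operation each, and return the output of the first to finish.

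With probability at least $1-N\delta-2^{-N}\ge1-n^{-c}$, every copy would meet the guarantee of Lemma~\ref{lem:main}(a) if run to completion, and at least one meets the time bound of Lemma~\ref{lem:main}(b). The output then has at most $16s_\lambda/\epsilon$ rows and satisfies \eqref{eq:goal}. The hypothesis on $\tr K$ gives $\ell=O(\log(nq))$, so the total time is
\[
O\left(q^7\epsilon^{-6}\log^5(nq)\cdot s_\lambda^2n+q\log^3(nq)\cdot\nnz(X)\right),
\]
as required.\qed

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
As in Appendix~\ref{app:poly}, we may assume that $\tr K=n>\epsilon\lambda$, and hence that $1+s_\lambda\le3s_\lambda/\epsilon$. Let $q=\lceil\log_2(8ne^r/(\epsilon\lambda))\rceil=O(r+\log n)$, and take $v_0,\dots,v_q$ and $R$ from Claim~\ref{claim:gauss}. Then $R\preceq K\preceq R+\frac{\epsilon\lambda}8I$. It follows that $R\approx_{\epsilon/8}K$, that $s_\lambda(R)\le s_\lambda$, and that $\tr R\le n$.

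Run $N$ copies of Algorithm~\ref{alg:main} as in Appendix~\ref{app:poly}, now with $\ell=O(\log(nr))$. With high probability, the output has at most $16s_\lambda/\epsilon$ rows and satisfies $Z^\top Z\approx_{3\epsilon/8}R\approx_{\epsilon/8}K$, which implies \eqref{eq:goal}. Substituting $q=O(r+\log n)$ into the time bound of Appendix~\ref{app:poly} completes the proof.\qed

\end{document}
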